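\documentclass[a4paper]{article}

\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{fullpage}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\dist}{\operatorname{dist}}
\newcommand\ProblemName{{\sc Minimum Additive $t$-Spanner Problem}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Short Proof that Minimum Additive Spanner Problem Is FPT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A spanning subgraph of a graph $G=(V,E)$ is an additive $t$-spanner if no distance in it exceeds the corresponding distance in $G$ by more than $t$.
Kobayashi showed that an additive $t$-spanner omitting $k$ edges can be found, if there is one, in $(t+1)^{O(k^2+tk)}|V||E|$ time.
We give a short, self-contained proof of this theorem based on a single dichotomy.
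If some shortest path meets many short cycles, then one use of the pigeonhole principle yields the $k$ edges.
If no shortest path does, then they can be chosen greedily.
The proof also improves the running time to $(t+1)^{O(k^2)}|V||E|$, and it carries over to $(\alpha,\beta)$-spanners.
\end{abstract}

\section{Introduction}

\subsection{Spanners}

Spanners are sparse subgraphs that keep distances roughly unchanged; see~\cite{PS89} for early work and~\cite{survey} for a survey.
Let $H$ be a spanning subgraph of a graph $G$.
We call $H$ an {\em $(\alpha,\beta)$-spanner} of $G$ if
$\dist_H(x,y)\le \alpha\cdot\dist_G(x,y)+\beta$
whenever $x$ and $y$ lie in the same component of $G$.
The cases $(t,0)$ and $(1,t)$ are known as {\em multiplicative} and {\em additive $t$-spanners}.

\ProblemName\ asks for an additive $t$-spanner with as few edges as possible, and is NP-hard~\cite{LS93}.
Kobayashi~\cite{Kob20} introduced the following version of it, in which $t$ is a positive integer.

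\begin{description}
\item[{\sc Parameterized} \ProblemName]
\item[Instance.] A graph $G=(V,E)$.
\item[Parameter.] A positive integer $k$.
\item[Question.] Output a set $E'$ of at least $k$ edges such that $G-E'$ is an additive $t$-spanner of $G$, or report that there is none.
\end{description}

{\sc Parameterized Minimum $(\alpha,\beta)$-Spanner Problem} is the analogous problem for $(\alpha,\beta)$-spanners.
The difficulty in the additive case is that a short detour for each removed edge is not enough.
A shortest path may contain several removed edges that are far apart, and their errors may add up.

\subsection{Our Results}

The main theorem of~\cite{Kob20} solves the above problem in $(t+1)^{O(k^2+tk)}|V||E|$ time.
We give a simpler proof, which also removes the term $tk$ from the exponent.
All constants hidden by $O(\cdot)$ are absolute.

\begin{theorem}
\label{thm:main}
For every positive integer $t$, {\sc Parameterized} \ProblemName\ can be solved in $(t+1)^{O(k^2)}|V||E|$ time.
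\end{theorem}

The second theorem of~\cite{Kob20} improves in the same way.

\begin{theorem}
\label{thm:ab}
For all real numbers $\alpha\ge1$ and $\beta\ge0$, {\sc Parameterized Minimum $(\alpha,\beta)$-Spanner Problem} can be solved in $(\alpha+\beta)^{O(k^2)}|V||E|$ time.
\end{theorem}

\subsection{Related Work}

Kobayashi's proof, the only earlier one we know of, shows that a solution exists once many edges lie on cycles of length at most $t+2$.
It has four stages.
An induction on path length extracts edge-disjoint paths from a large family of paths.
This gives either a solution or many edge-disjoint short cycles.
A case analysis, with a count of forbidden triples, pairs and single cycles, then arranges some of the cycles in a special sequence.
Finally, an iterated pigeonhole argument selects edges from that sequence.

We keep his overall strategy and his last stage.
Specifically, Lemma~\ref{lem:ends}, Step~3 and the closing estimate in the proof of Proposition~\ref{prop:greedy}, and the reduction in Section~\ref{sec:ab} are ideas from~\cite{Kob20}, and are proved again here.
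The device of spacing cycles along a shortest path also occurs there, as a way to build the special sequence.
Our contribution is Proposition~\ref{prop:path}, which obtains a solution directly from a shortest path that meets many short cycles, however these cycles overlap.
Together with a greedy deletion step, it replaces the first three stages.

For multiplicative spanners, the same parameterization was studied by Kobayashi~\cite{Kob18}, and with weights and lengths by B\"achler, Chimani and Jasper~\cite{BCJ26}.
Fomin et al.~\cite{FGLMSS22} showed that in directed graphs the multiplicative problem has a polynomial kernel, whereas the additive problem is W[1]-hard.

\subsection{Organization}

Section~\ref{sec:pre} fixes notation and records two easy lemmas.
Theorems~\ref{thm:main} and~\ref{thm:ab} are proved in Sections~\ref{sec:main} and~\ref{sec:ab}.
Section~\ref{sec:conclusion} closes with a remark on the limits of the method.

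\section{Preliminaries}
\label{sec:pre}

Graphs are simple, undirected and unweighted, and need not be connected.
We discard isolated vertices, so that a breadth-first search (BFS) takes $O(|E|)$ time.
We write $\dist$ for $\dist_G$.
A {\em geodesic} is a shortest path in $G$, possibly a single vertex.
Two subgraphs {\em meet} if they share a vertex.
A cycle is {\em short} if its length is at most $t+2$.

A set $E'\subseteq E$ is {\em removable} if $G-E'$ is an additive $t$-spanner of $G$.
Subsets of removable sets are removable, so we may look for one of size exactly $k$.
Each edge of a removable set lies on a short cycle, because its ends are at distance at most $t+1$ in $G-E'$.

\begin{lemma}
\label{lem:ends}
Let $H=G-E'$. Suppose that $\dist_H(z,z')\le\dist(z,z')+t$ for every $z$-$z'$ geodesic whose first and last edges (possibly equal) belong to $E'$.
Then $E'$ is removable.
\end{lemma}

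\begin{proof}
If a geodesic is not contained in $H$, take its segment from the first through the last edge of $E'$ on it, and replace this segment by a shortest path in $H$.
The length grows by at most $t$.
\end{proof}

Let $T$ be a BFS tree rooted at a vertex $a$.
An edge $uv\in E\setminus E(T)$ is {\em closing} for $T$ if
$\dist(a,u)+\dist(a,v)\le t+1$.
Its {\em fundamental cycle}, the unique cycle in $T+uv$, is then short.

\begin{lemma}
\label{lem:closing}
Every short cycle $C$ through $a$ is contained in the union of the fundamental cycles of the closing edges that lie on $C$.
\end{lemma}

\begin{proof}
For each edge $uv$ of $C$, the $u$-$v$ path $C-uv$ contains $a$ and has length at most $t+1$.
So all edges of $C$ outside $T$ are closing.
Like any cycle, $C$ is the sum modulo $2$ of the fundamental cycles of its edges outside $T$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
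\label{sec:main}

\subsection{Outline}

Put
\[
M:=k(t+3)^4,\qquad L:=k(t+3)M,\qquad f(t,k):=L(t+3)^{k-1}=k^2(t+3)^{k+4}.
\]
Let $W\subseteq E$ be a union of edge sets of short cycles.
We will show that $W$ contains a removable set of size $k$ whenever $|W|\ge f(t,k)$.

For each $g\in W$, fix a short cycle $C_g$ with $g\in E(C_g)\subseteq W$.
These cycles may overlap or coincide.
The {\em load} of a geodesic $P$ is the number of edges $g\in W$ such that $C_g$ meets $P$.
Section~\ref{sec:path} treats the case in which some geodesic has load at least $M$, and Section~\ref{sec:greedy} treats the other case.
The algorithm, given in Section~\ref{sec:algo}, is then an exhaustive search in a small set $W$.

\subsection{Removing Edges along a Geodesic}
\label{sec:path}

We remove $k$ edges that are placed alike relative to the geodesic, and use the geodesic itself to travel between them.

\begin{proposition}
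\label{prop:path}
If some geodesic has load at least $M$, then $W$ contains a removable set of size $k$.
\end{proposition}

\begin{proof}
Let $P=a_0a_1\dots a_m$ be such a geodesic.
For each $s$, take a BFS tree $T_s$ rooted at $a_s$ that contains $P$; one exists because $P$ is a geodesic.
Let $X$ be the set of pairs $(s,e)$ such that $e\in W$ is closing for $T_s$.
By Lemma~\ref{lem:closing}, each edge counted in the load of $P$ lies on the fundamental cycle of some pair in $X$.
Hence $|X|\ge M/(t+2)\ge k(t+3)^3$.

For $(s,e)\in X$, write $e=uv$ with $\dist(a_s,u)\le\dist(a_s,v)$.
These two distances differ by at most $1$ and their sum is at most $t+1$, so
\begin{equation}
\label{eq:depth}
\dist(a_s,u)\le\frac{t+1}{2},\qquad \dist(a_s,v)\le\frac{t+2}{2}.
\end{equation}
Define the {\em type} of the pair to be
\[
\bigl(\,s\bmod (t+3),\ \ \dist(a_0,u)-s,\ \ \dist(a_0,v)-s\,\bigr).
\]
By~\eqref{eq:depth}, the last two entries have absolute value at most $(t+2)/2$, so there are at most $(t+3)^3$ types.
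Choose $k$ distinct pairs $(s_i,e_i)$ of the same type, where $e_i=u_iv_i$ is written as above.
Let $E':=\{e_1,\dots,e_k\}$ and $H:=G-E'$.

Let $Q_i$ be the union of the paths in $T_{s_i}$ from $a_{s_i}$ to $u_i$ and to $v_i$.
If $s_i=s_j$, then $e_j\notin E(Q_i)$ since $e_j\notin E(T_{s_i})$, and $e_j\ne e_i$ unless $i=j$.
If $s_i\ne s_j$, then $\dist(a_{s_i},a_{s_j})\ge t+3$, so $Q_i$ and $Q_j$ are vertex-disjoint by~\eqref{eq:depth}.
Also, no $e_j$ lies on $P$, as $P\subseteq T_{s_j}$.
Thus $|E'|=k$, and $H$ contains $P$ and every $Q_i$.

We apply Lemma~\ref{lem:ends}.
Consider a $z$-$z'$ geodesic $R$ with first edge $e_i$ and last edge $e_j$.
If $i=j$, then $Q_i$ gives $\dist_H(z,z')\le t+1=\dist(z,z')+t$.
Otherwise, put $D:=|s_i-s_j|$.
Following $Q_i$, $P$ and $Q_j$, we get
\begin{equation}
\label{eq:route}
\dist_H(z,z')\le \dist(z,a_{s_i})+D+\dist(a_{s_j},z').
\end{equation}
Since the types agree, $\dist(u_i,u_j)\ge|\dist(a_0,u_i)-\dist(a_0,u_j)|=D$, and likewise $\dist(v_i,v_j)\ge D$.
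\begin{itemize}
\item
Suppose that $(z,z')$ is one of $(u_i,u_j)$ and $(v_i,v_j)$.
Without its first and last edges, $R$ joins the other of these two pairs, so $\dist(z,z')\ge D+2$.
By~\eqref{eq:depth} and~\eqref{eq:route}, $\dist_H(z,z')\le D+t+2$.
\item
Suppose that $(z,z')$ is one of $(u_i,v_j)$ and $(v_i,u_j)$.
Without its last edge, $R$ joins $u_i$ to $u_j$ or $v_i$ to $v_j$, so $\dist(z,z')\ge D+1$.
By~\eqref{eq:depth} and~\eqref{eq:route}, $\dist_H(z,z')\le \lfloor D+t+\frac32\rfloor=D+t+1$.
\end{itemize}
In both cases $\dist_H(z,z')\le\dist(z,z')+t$.
\end{proof}

\subsection{Removing Edges Greedily}
\label{sec:greedy}

When all loads are small, we can protect a geodesic simply by giving up all cycles that meet it.

\begin{proposition}
\label{prop:greedy}
If every geodesic has load less than $M$ and $|W|\ge f(t,k)$, then $W$ contains a removable set of size $k$.
\end{proposition}

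\begin{proof}
For each short cycle $C$, fix a BFS forest $T(C)$ grown simultaneously from all vertices of $C$.
For a vertex $z$ in the component of $C$, this forest contains a geodesic $P(z,C)$ from $z$ to a nearest vertex of $C$.
For any other $z$, let $P(z,C)$ be the single vertex $z$.

Starting from $W_0:=W$, do the following for $i=1,\dots,k$.
\begin{enumerate}
\item
Pick any $g_i\in W_{i-1}$, and write $C_i:=C_{g_i}$.
\item
Form $W'_i$ by deleting from $W_{i-1}$ each $g$ such that $C_g$ meets $C_i$, or meets $P(z,C_i)$ for an end $z$ of one of $e_1,\dots,e_{i-1}$.
\item
Choose $e_i\in E(C_i)$ so that $W_i:=\{g\in W'_i\mid e_i\notin E(T(C_g))\}$ is as large as possible.
\end{enumerate}

We first check that Step~1 is always possible.
Regarding each vertex of $C_i$ as a geodesic, Step~2 involves at most $(t+2)+2(k-1)\le k(t+3)$ geodesics, so it deletes at most $L$ elements.
Each forest $T(C_g)$ misses some edge of the cycle $C_i$, so $|W_i|\ge|W'_i|/(t+2)$.
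Therefore
\[
|W_i|+L\ \ge\ \frac{|W_{i-1}|-L}{t+2}+L\ \ge\ \frac{|W_{i-1}|+L}{t+2}.
\]
For $i\le k-1$ this gives $|W_i|+L\ge(|W|+L)/(t+2)^i>L$, so $W_i\neq\emptyset$.

Let $E':=\{e_1,\dots,e_k\}$ and $H:=G-E'$.
By Step~2, the cycles $C_1,\dots,C_k$ are vertex-disjoint.
Thus $|E'|=k$, and $H$ contains every path $C_j-e_j$.

We again apply Lemma~\ref{lem:ends}.
Consider a $z$-$z'$ geodesic with first edge $e_h$ and last edge $e_j$, where $h\le j$ by symmetry.
Its next-to-last vertex is on $C_j$, so $P(z,C_j)$ has length at most $\dist(z,z')-1$.
Moreover, $P(z,C_j)$ is a path in $H$.
If $h=j$, it is a single vertex.
If $h<j$, it avoids
\begin{itemize}
\item each $e_i$ with $i<j$, by Step~3, since $g_j\in W_i$;
\item the edge $e_j$, since only its last vertex is on $C_j$;
\item each $e_i$ with $i>j$, by Step~2, since $g_i\in W'_j$.
\end{itemize}
Following $P(z,C_j)$ and then $C_j-e_j$, we obtain
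$\dist_H(z,z')\le(\dist(z,z')-1)+(t+1)=\dist(z,z')+t$.
\end{proof}

\subsection{The Entire Algorithm}
\label{sec:algo}

\begin{algorithm}[h]
\DontPrintSemicolon
$W:=\emptyset$\;
\For{each $a\in V$}{
  Compute a BFS tree $T$ rooted at $a$\;
  \For{each closing edge $e$ for $T$}{
    \lIf{$|W|<f(t,k)$}{add the edges of the fundamental cycle of $e$ to $W$}
  }
}
Test all $k$-element subsets of $W$, and return a removable one or report that there is none\;
\caption{Finding a removable set of size $k$}
\label{alg}
\end{algorithm}

Consider the final set $W$ in Algorithm~\ref{alg}, which is a union of edge sets of short cycles.
If $|W|\ge f(t,k)$, then $W$ contains a removable set of size $k$ by Propositions~\ref{prop:path} and~\ref{prop:greedy}.
If $|W|<f(t,k)$, then no fundamental cycle was skipped.
By Lemma~\ref{lem:closing}, $W$ then contains all edges of short cycles, and hence every removable set.
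So the answer is correct in both cases.

Building $W$ takes $O(t|V||E|)$ time.
We have $|W|\le f(t,k)+t+1=(t+1)^{O(k)}$, because $k\le (t+1)^k$ and $t+3\le(t+1)^2$.
Hence there are $(t+1)^{O(k^2)}$ subsets to test.
Each test takes $O(|V||E|)$ time, by a BFS from every vertex in $G$ and in $G-E'$.
This proves Theorem~\ref{thm:main}.

\section{Extension to $(\alpha,\beta)$-Spanners}
\label{sec:ab}

As in~\cite{Kob20}, set $t:=\lfloor\alpha+\beta\rfloor-1$.
If $G-E'$ is an $(\alpha,\beta)$-spanner, then the ends of each edge of $E'$ are at distance at most $t+1$ in $G-E'$, so the edge lies on a short cycle.
In particular, there is no solution if $t=0$.

For $t\ge1$, run Algorithm~\ref{alg}, but test for $(\alpha,\beta)$-spanners in its last line.
If $|W|<f(t,k)$, then $W$ contains every solution.
Otherwise, $W$ contains $k$ edges whose removal leaves an additive $t$-spanner.
This is an $(\alpha,\beta)$-spanner, since $d+t\le d+(\alpha-1)+\beta\le\alpha d+\beta$ for all $d\ge1$.
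As $t+1\le\alpha+\beta$, Theorem~\ref{thm:ab} follows.

\section{Conclusion}
\label{sec:conclusion}

We have shown that a graph with at least $k^2(t+3)^{k+4}$ edges on short cycles has a removable set of size $k$, and have derived Kobayashi's theorems from this with better running times.

The threshold must be exponential in $k$, already for $t=1$.
Take $N$ disjoint triangles.
For each two of them, independently choose a uniformly random vertex in each, and join the two vertices by a new path of length $4$.
A removable set consists of triangle edges, at most one from each triangle.
It cannot contain two edges $zw$ and $z'w'$ such that $w$ and $w'$ are the ends of a new path, for then $\dist(z,z')\le6$, while the distance after the removal is at least $8$.
Two given edges in different triangles are excluded in this way with probability $4/9$, independently for different pairs of triangles.
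So the expected number of removable sets of size $k$ is at most $(3N)^k(5/9)^{k(k-1)/2}$, which is less than $1$ if $3N<(9/5)^{(k-1)/2}$.
A running time of $2^{o(k^2)}|V|^{O(1)}$ therefore cannot come from only lowering the threshold in Algorithm~\ref{alg}.

\end{document}
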